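\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nb}{\mathbf{N}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\supp}{\operatorname{supp}}

\title[Eigenvalue estimates for sign-changing potentials]{Negative eigenvalue estimates for the Schr\"odinger operator with a sign-changing measure-potential}
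\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the operator $-\partial^2-\mu$ on the line, where $\mu$ is a signed Radon measure or, more generally, any real distribution in $H^{-1}_{\mathrm{loc}}(\R)$. We construct an explicit Otelbaev function which accounts for the cancellation in $\mu$ and use it to prove two-sided Lieb--Thirring type estimates for all positive exponents. Such estimates were known for $\mu\ge0$. We also obtain two-sided estimates for every eigenvalue and for the total number of negative eigenvalues. In a variational form, the estimates for individual eigenvalues have optimal constants, and explicit formulas approach these constants. Up to constants, the variational form extends to $(-\Delta)^l-\mu$ in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is the negative spectrum of $\Hb_\mu=-\partial^2-\mu$ when the attractive and repulsive parts of the potential $\mu$ may both be large and may cancel each other.

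\subsection{Eigenvalue estimates}
Let $\lambda_\nu$ be the negative eigenvalues of $\Hb_\mu$. For $\mu=V\,dx$ and $\gamma\ge\frac12$, the Lieb--Thirring inequality reads
\[
\LT_\gamma(\Hb_\mu)\equiv\sum_\nu|\lambda_\nu|^\gamma\le C_\gamma\int_\R V_+^{\gamma+\frac12}\,dx ;
\]
see \cite{FLW}. The best constant was found in \cite{HLT} for $\gamma=\frac12$ and, recently, in \cite{RS} for $\gamma=1$ and in \cite{OAI} for $\frac12<\gamma<\frac32$. The integral, however, may be much larger than the sum.

For a measure $\mu\ge0$, R.~Fulsche, M.~Nursultanov and G.~Rozenblum \cite[Theorem 4.17]{FNR} determined the true order of the sum. Following M.~Otelbaev \cite{Ot}, they set $q^*_\alpha(x)=d^{-2}$, where $d$ is the length at which $|I|\mu(I)$ reaches $1/\alpha$ for an interval $I$ centered at $x$. They proved that, for all $\gamma>0$,
\begin{equation}\label{FNR}
\frac{\gamma}{2\gamma+1}\,4^{-\gamma}\int_\R(q^*_{\alpha_0})^{\gamma+\frac12}dx\le\LT_\gamma(\Hb_\mu)\le4^{\gamma+1}\int_\R(q^*_2)^{\gamma+\frac12}dx,
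\end{equation}
where $\alpha_0=(\pi^2+\frac34)^{-1}$. Their method gives no upper bound for the total number of negative eigenvalues. An extension to $(-\Delta)^l-\mu$ in $\R^\Nb$, for $\mu\ge0$ and $2l<\Nb$, appeared in \cite{NR}. There, the case $2l\ge\Nb$ and the total number of negative eigenvalues are left for later work.

\subsection{Sign-changing potentials}
Estimates which trace the cancellation in a signed measure are singled out as a hard problem in \cite[Remark 2.5]{FNR}. We recall the closest results known to us.

V.~Maz'ya and I.~Verbitsky \cite{MV} characterized form boundedness and form compactness of $\mu$. These properties do not distinguish $\mu$ from $-\mu$. Likewise, \cite{DHS} and \cite{DR} bound the potential in terms of the eigenvalues of $\Hb_\mu$ and $\Hb_{-\mu}$ taken together. For a single operator, $\Hb_\mu\ge0$ holds if and only if the Riccati inequality $\mu\le g'-g^2$ has a solution \cite{JMV}, but this criterion involves an unknown function. The two-sided bounds of \cite{BFS} allow sign-changing functions of Kato type. They are expressed through the landscape function, which again solves a differential equation.

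Our solution replaces $|I|\mu(I)$ by another explicit quantity. For $a<c<b$, let $w$ be the function which rises from $0$ to $1$ on $[a,c]$ like $\sin^2$ and falls back to $0$ on $[c,b]$ like $\cos^2$. Put
\begin{gather*}
\mf=\int_a^b w\,d\mu+\Big(\frac1{c-a}\int_a^c\Big|\int_a^y w\,d\mu\Big|^2dy\Big)^{\frac12}+\Big(\frac1{b-c}\int_c^b\Big|\int_y^b w\,d\mu\Big|^2dy\Big)^{\frac12},\\
\Phi(I)=\sup_{a<c<b,\ (a,b)\subset I}\frac{(c-a)(b-c)}{b-a}\,\mf_+ .
\end{gather*}
The first term of $\mf$ carries a sign, and the other two measure oscillation. Define $q^*_\alpha$ as before, with $\Phi(I)$ in place of $|I|\mu(I)$. We prove that for every real $\mu\in H^{-1}_{\mathrm{loc}}(\R)$ and every $\gamma>0$,
\begin{equation}\label{mainLT}
\frac{2\gamma}{2\gamma+1}\,\pi^{2\gamma}\int_\R(q^*_{1/6})^{\gamma+\frac12}dx\le\LT_\gamma(\Hb_\mu)\le3(2\pi^2)^\gamma\int_\R(q^*_{24})^{\gamma+\frac12}dx .
\end{equation}
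Neither semiboundedness nor discreteness is assumed.

This follows from an estimate for each eigenvalue. Let $\ell_\nu(\alpha)$ be the infimum of those $\ell$ for which there are $\nu$ disjoint intervals $J$ with $|J|<\ell$ and $\Phi(J)>1/\alpha$. Then
\begin{equation}\label{mainEV}
\frac{\pi^2}{\ell_\nu(1/6)^2}\le|\lambda_\nu|\le\frac{\pi^2}{\ell_\nu(24)^2},\qquad\nu=1,2,\dots
\end{equation}
In particular, the endpoint $\gamma=0$ is covered. The main step is Theorem \ref{thm:Phi}, which shows that $\Phi(I)$ is equivalent to the best constant $\Theta(I)$ in the one-sided inequality $\int|u|^2d\mu\le\Theta(I)\int|u'|^2dx$ on $H^1_0(I)$. It is an analogue, for signed weights, of Muckenhoupt's criterion \cite{Mu}.

For $\mu\ge0$ the two integrals in \eqref{FNR} are equivalent, so one would like to have a single integral in \eqref{mainLT} as well. This is impossible for any quantity which, like those integrals, grows by a bounded factor when $\mu$ is doubled (Example \ref{ex:dipole}). Two substitutes hold. First, with $\Theta$ in place of $\Phi$, the parameters $\frac16$ and $24$ can be replaced by any $\alpha<1\le\beta$. This range is exact, and our constants in the corresponding form of \eqref{mainEV} are optimal. Explicit refinements of $\Phi$ come arbitrarily close to both the range and the constants (Theorem \ref{thm:Phin}). Second, a single integral does describe $\LT_\gamma(\Hb_\mu)+\LT_\gamma(\Hb_{-\mu})$ (Theorem \ref{thm:pair}).

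For $\mu\ge0$ we recover \eqref{FNR} with better constants (Appendix \ref{app:comp}). In Section \ref{sec:high} we treat $(-\Delta)^l-\mu$ for all $l$ and $\Nb$, including the total number of negative eigenvalues. In that generality we work with $\Theta$ and have no closed formula like $\Phi$. We do not claim that the constants in the integral estimates are optimal.

Several of our tools are classical. Counting disjoint sets on which the potential is strong goes back to C.~Fefferman and D.~H.~Phong \cite{Fe}; see also \cite{KS,EEH,GNY}. Partitions adapted to the potential are used in \cite{We,FNR}, whereas our partition in Lemma \ref{lem:part} is adapted to the test function. The localization formula is due to R.~Ismagilov \cite{Is}.

\section{Preliminaries}
\subsection{Potentials on the line}
Intervals denoted by $I$, $J$ are open and bounded. We write $|I|$ for the length, $cI$ for the concentric dilate, and $\Delta_x(d)=(x-\frac d2,x+\frac d2)$. The Lebesgue measure is $\Lc$, and $\|\cdot\|$ is the $L^2$ norm. Functions in $H^1_0(I)$ are extended by zero, and $H^1_c$ is the union of these spaces.

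Until Section \ref{sec:high}, $\mu=M'$ with a real function $M\in L^2_{\mathrm{loc}}(\R)$, and
\[
\langle\mu,\phi\rangle=-\int_\R M\phi'\,dx,\qquad\phi\in H^1_c .
\]
Every signed Radon measure is of this form, with $\langle\mu,\phi\rangle=\int\phi\,d\mu$. For $u\in H^1_0(I)$ and $c\in\R$,
\begin{equation}\label{basic}
|\langle\mu,|u|^2\rangle|\le2\|M-c\|_{L^2(I)}\|u\|_\infty\|u'\| .
\end{equation}
We introduce
\begin{gather*}
\Theta(I)=\Theta_\mu(I)=\sup\{\langle\mu,|u|^2\rangle:\ u\in H^1_0(I),\ \|u'\|\le1\},\\
\omega(I)=|I|^{\frac12}\min_{c\in\R}\|M-c\|_{L^2(I)} .
\end{gather*}
Since $\|u\|_\infty\le\frac12|I|^{1/2}\|u'\|$, inequality \eqref{basic} gives
\begin{equation}\label{Thom}
0\le\Theta_{\pm\mu}(I)\le\omega(I).
\end{equation}

\subsection{Formulation of the problem}
Consider the form
\[
\ab_\mu[u]=\|u'\|^2-\langle\mu,|u|^2\rangle,\qquad u\in H^1_c .
\]
By \eqref{basic}, it is continuous on each $H^1_0(I)$. Define
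\begin{equation}\label{minmax}
\lambda_\nu=\min\Big\{0,\ \inf_{\dim\mathcal V=\nu}\ \max_{0\ne u\in\mathcal V}\frac{\ab_\mu[u]}{\|u\|^2}\Big\}\in[-\infty,0],
\end{equation}
where $\mathcal V$ runs over subspaces of $H^1_c$ or, equivalently, of $C_c^\infty$. For $\lambda\ge0$ and $\gamma>0$, set
\[
N(-\lambda,\Hb_\mu)=\#\{\nu:\lambda_\nu<-\lambda\},\qquad\LT_\gamma(\Hb_\mu)=\sum_\nu|\lambda_\nu|^\gamma .
\]
These quantities may be infinite. If $\LT_\gamma(\Hb_\mu)<\infty$, the form is semibounded, and the next lemma gives them their usual meaning.

\begin{lemma}
If $\ab_\mu$ is semibounded from below, then it is closable in $L^2(\R)$.
\end{lemma}
\begin{proof}
Choose $\kappa$ so that $\bb[u]=\ab_\mu[u]+\kappa\|u\|^2\ge\|u\|^2$. Take smooth real functions with $\eta^2+\zeta^2=1$, where $\eta$ has compact support and equals $1$ on a given interval. Then
\[
\bb[\eta u]+\bb[\zeta u]=\bb[u]+\int(\eta'^2+\zeta'^2)|u|^2dx\le C\bb[u].
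\]
From \eqref{basic} and $\|v\|_\infty^2\le\|v\|\|v'\|$ we get $\|(\eta u)'\|^2\le2\bb[\eta u]+C\|u\|^2\le C'\bb[u]$.

Hence a $\bb$-Cauchy sequence $u_k$ tending to zero in $L^2$ tends to zero in $H^1_{\mathrm{loc}}$. It follows that $\bb(u_k,v)\to0$ for all $v\in H^1_c$. So the limit of $u_k$ in the $\bb$-completion of $H^1_c$ is zero.
\end{proof}

In the semibounded case $\Hb_\mu$ is the operator associated with the closure. By the variational principle, $N(-\lambda,\Hb_\mu)$ is the rank of its spectral projection for $(-\infty,-\lambda)$. If the negative spectrum is discrete, the nonzero $\lambda_\nu$ are the negative eigenvalues.

\section{Otelbaev's function}
\subsection{Gauges}
We shall compare several ways of measuring a potential on an interval, so we begin with a general definition.

\begin{definition}\label{def}
A \emph{gauge} is a function $\Psi(I)\ge0$ which is nondecreasing with respect to inclusion. For $\alpha>0$, an interval is \emph{$\alpha$-heavy} if $\Psi(I)>1/\alpha$. The \emph{Otelbaev function} of the gauge is
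\[
q^*_\alpha(x)=d_\alpha(x)^{-2},\qquad d_\alpha(x)=\inf\{d:\ \Delta_x(d)\text{ is $\alpha$-heavy}\},
\]
with $\inf\varnothing=\infty$. For $0<\ell\le\infty$, let $P_\alpha(\ell)$ be the supremum of the number of disjoint $\alpha$-heavy intervals of length less than $\ell$, and let
\[
\ell_\nu(\alpha)=\inf\{\ell:\ P_\alpha(\ell)\ge\nu\}.
\]
The gauge is \emph{of type $(A,B)$} if $A^{-1}\Psi(I)\le\Theta(I)\le B\Psi(I)$ for all $I$.
\end{definition}

The definitions give $P_\alpha(\ell)=\#\{\nu:\ell_\nu(\alpha)<\ell\}$. Also $d_\alpha(y)\le d_\alpha(x)+2|x-y|$, so $d_\alpha$ is either Lipschitz or identically infinite.

\begin{lemma}\label{lem:pack}
For every gauge and all $\alpha,\gamma>0$,
\[
\frac{2\gamma}{2\gamma+1}\int_\R(q^*_\alpha)^{\gamma+\frac12}dx\le\sum_\nu\ell_\nu(\alpha)^{-2\gamma}\le3\cdot2^\gamma\int_\R(q^*_\alpha)^{\gamma+\frac12}dx .
\]
\end{lemma}
\begin{proof}
We omit $\alpha$. The sum equals $2\gamma\int_0^\infty P(\ell)\ell^{-1-2\gamma}d\ell$.

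For each $y$, the points of $\{d<\ell\}\cap(y+\ell\Z)$ are centers of disjoint heavy intervals shorter than $\ell$. Integration over $y\in(0,\ell)$ gives
\begin{equation}\label{avg}
\Lc(\{d<\ell\})\le\ell P(\ell).
\end{equation}
The lower bound follows, because
\[
\int_\R d^{-1-2\gamma}dx=(1+2\gamma)\int_0^\infty\Lc(\{d<\ell\})\,\ell^{-2-2\gamma}d\ell .
\]

Now let $J$ be heavy, with center $c$ and length $h<\ell$. On $(\sqrt2-1)J$ we have $d(x)\le h+2|x-c|<\sqrt2\,\ell$. The integral of $1/d$ over this subinterval is therefore at least $\log\sqrt2>\frac13$. Hence
\[
P(\ell)\le3\int_{\{d<\sqrt2\ell\}}\frac{dx}{d(x)} .
\]
Multiplying by $2\gamma\ell^{-1-2\gamma}$ and integrating in $\ell$, we obtain the upper bound.
\end{proof}

\subsection{An explicit gauge}
Let $n\ge2$ and take nodes $x_0<\dots<x_n$. Let $s(y)$ be linear between consecutive nodes, with $s(x_i)=i$. On $[x_0,x_n]$ put
\[
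\chi=\sin\frac{\pi s}n,\qquad w=\chi^2,
\]
and extend both functions by zero. We call $w$ the \emph{window} of these nodes. Set
\[
m=\langle\mu,w\rangle,\qquad T(y)=-w(y)M(y)-\int_y^{x_n}w'M\,dx .
\]
If $\mu$ is a measure, then $T(y)=\int_y^{x_n}w\,d\mu$ almost everywhere. For $f\in H^1(x_0,x_n)$, substitute $f(y)=f(x_0)+\int_{x_0}^yf'$ in the term $-\int Mw'f$ of $\langle\mu,wf\rangle$. Fubini's theorem gives
\begin{equation}\label{wf}
\langle\mu,wf\rangle=mf(x_0)+\int_{x_0}^{x_n}Tf'\,dy .
\end{equation}

\begin{definition}
For $n=2$ and nodes $a<c<b$, let
\[
\mf(a,c,b)=m+\Big(\frac1{c-a}\int_a^c(m-T)^2dy\Big)^{\frac12}+\Big(\frac1{b-c}\int_c^bT^2dy\Big)^{\frac12}.
\]
The gauge $\Phi$ is
\[
\Phi(I)=\sup_{a<c<b,\ (a,b)\subset I}\frac{(c-a)(b-c)}{b-a}\,\mf(a,c,b)_+ .
\]
\end{definition}

By \eqref{wf}, $\langle\mu,wf\rangle=mf(c)-\int_a^c(m-T)f'+\int_c^bTf'$. The Cauchy--Schwarz inequality, with its case of equality, shows that
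\begin{equation}\label{dual}
\mf(a,c,b)=\max_{f\in\mathcal A}\langle\mu,wf\rangle,
\end{equation}
where $\mathcal A$ consists of the real functions $f\in H^1(a,b)$ with
\[
f(c)=1,\qquad(c-a)\int_a^cf'^2\le1,\qquad(b-c)\int_c^bf'^2\le1 .
\]

The next lemma decomposes the square of any test function into pieces of this kind. The partition does not depend on $\mu$.

\begin{lemma}\label{lem:part}
Let $n\ge2$, $0<\tau\le1$, $I=(a,b)$ and $u\in C_c^\infty(I)$. For $\varepsilon>0$ put $\phi=|u|^2+\varepsilon$. There is a partition $a=x_0<\dots<x_K=b$ with the properties below. Here $E_j=[x_j,x_{j+1}]$, $h_j=x_{j+1}-x_j$, $p_j=\min\{\phi(x_j),\phi(x_{j+1})\}$, and $w_k$ is the window of $x_k,\dots,x_{k+n}$.
\begin{enumerate}
\item $h_j\int_{E_j}\phi'^2\le\tau^2p_j^2$, and hence $\phi\le(1+\tau)p_j$ on $E_j$.
\item $\tau^2\sum_jp_j/h_j\le4(1+\tau)\|u'\|^2+O(\varepsilon)$ as $\varepsilon\to0$.
\item $\langle\mu,|u|^2\rangle=\frac2n\sum_{k=0}^{K-n}\langle\mu,w_k\phi\rangle+O(\varepsilon)$ as $\varepsilon\to0$.
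\end{enumerate}
\end{lemma}
\begin{proof}
Fix $a<a'<b'<b''<b$ with $\supp u\subset[a',b']$. Divide $[a,a']$ into $n$ equal cells, so that $x_n=a'$. As long as $x_j\le b'$, consider the continuous function
\[
x\mapsto\tau^2\min\{\phi(x_j),\phi(x)\}^2-(x-x_j)\int_{x_j}^x\phi'^2 ,
\]
which is positive at $x_j$. If it has a zero in $(x_j,b'']$, let $x_{j+1}$ be the first one and call $E_j$ regular. Otherwise let $x_{j+1}=b''$.

A regular cell satisfies $h_j\|\phi'\|_\infty\ge\tau\varepsilon$. So after finitely many steps we reach a point of $(b',b'']$. We divide the remainder of $I$ into $n$ equal cells. Property (1) holds by construction.

On a regular cell, $\phi'^2\le4\phi|u'|^2\le4(1+\tau)p_j|u'|^2$. Therefore
\[
\frac{\tau^2p_j}{h_j}=\frac1{p_j}\int_{E_j}\phi'^2\le4(1+\tau)\int_{E_j}|u'|^2 .
\]
There are at most $2n+1$ other cells. They have $p_j=\varepsilon$, and their lengths are bounded below independently of $\varepsilon$. This proves (2).

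Since $\sum_{i=0}^{n-1}\sin^2(\pi(s+i)/n)=n/2$, the function $\eta=\frac2n\sum_kw_k\in H^1_0(I)$ equals $1$ on $[x_{n-1},x_{K-n+1}]\supset\supp u$. On the remaining cells $\eta'$ is bounded independently of $\varepsilon$. Thus $\eta\phi=|u|^2+\varepsilon\eta$ and $\langle\mu,\eta\rangle=O(1)$, which proves (3).
\end{proof}

\begin{theorem}\label{thm:Phi}
The gauge $\Phi$ is of type $(3,24)$. That is, for every $I$,
\[
\tfrac13\Phi(I)\le\Theta(I)\le24\,\Phi(I).
\]
\end{theorem}
\begin{proof}
\textbf{The lower bound.} Let $a<c<b$ with $(a,b)\subset I$, and let $f\in\mathcal A$. On $[c,b]$ put $h=b-c$ and $t=(y-c)/h$. Then $\chi=\cos\frac{\pi t}2$ and $|f-1|\le\sqrt t$. The same holds, by symmetry, on $[a,c]$. Replacing $f$ by $1+\rho(f-1)$ and letting $\rho\uparrow1$, we see that in \eqref{dual} it suffices to take the supremum over strictly positive $f$.

For such $f$, put $u=\chi\sqrt f\in H^1_0(I)$. We have $u'^2=\chi^2f'^2/(4f)+\chi'(\chi f)'$, and $\chi\chi'$ vanishes at $c$ and $b$. Integration by parts gives
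\[
\int_c^bu'^2=\int_c^b\frac{wf'^2}{4f}+\frac{\pi^2}{4h^2}\int_c^bwf .
\]
Since $w\le\chi\le\frac\pi2(1-t)\le\pi(1-\sqrt t)\le\pi f$, the first term is at most $\pi/(4h)$. Chebyshev's inequality for oppositely monotone functions gives
\[
\int_c^bwf\le h\int_0^1\cos^2\frac{\pi t}2\,(1+\sqrt t)\,dt\le\frac{5h}6 .
\]
As $\frac\pi4+\frac{5\pi^2}{24}<3$, we obtain $\int_c^bu'^2\le3/h$, and similarly on $[a,c]$. Hence
\[
\langle\mu,wf\rangle=\langle\mu,u^2\rangle\le3\,\Theta(I)\Big(\frac1{c-a}+\frac1{b-c}\Big).
\]
This gives $\Phi(I)\le3\Theta(I)<\infty$.

\textbf{The upper bound.} Let $u\in C_c^\infty(I)$ and apply Lemma \ref{lem:part} with $n=2$, $\tau=1$. By property (1), $\phi/\phi(x_{k+1})$ belongs to the class $\mathcal A$ of the nodes $x_k,x_{k+1},x_{k+2}$. So \eqref{dual} yields
\[
\langle\mu,w_k\phi\rangle\le\Phi(I)\,\phi(x_{k+1})\Big(\frac1{h_k}+\frac1{h_{k+1}}\Big).
\]
We sum over $k$ and use $\phi(x_j)+\phi(x_{j+1})\le3p_j$. By properties (3) and (2),
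\[
\langle\mu,|u|^2\rangle\le3\,\Phi(I)\sum_j\frac{p_j}{h_j}+O(\varepsilon)\le24\,\Phi(I)\|u'\|^2+O(\varepsilon).
\]
It remains to let $\varepsilon\to0$.
\end{proof}

\subsection{Asymptotically exact gauges}
Windows with more nodes remove the loss in Theorem \ref{thm:Phi}. Fix $n\ge2$ and put $\tau=n^{-1/2}$. Take nodes $x_0<\dots<x_n$ and positive numbers $r_0,\dots,r_n$ with $|r_{i+1}-r_i|\le\tau r_i$. Let $T_i$ and $\sigma_i$ be the mean value and the standard deviation of $T$ on $E_i=[x_i,x_{i+1}]$, and let $h_i=x_{i+1}-x_i$. Define
\begin{align*}
\mf_n&=mr_0+\sum_{i=0}^{n-1}\Big((r_{i+1}-r_i)T_i+\sigma_i\sqrt{\tau^2r_i^2-(r_{i+1}-r_i)^2}\Big),\\
D_n&=\frac{\tau^2}4\sum_{i=0}^{n-1}\frac{r_i}{h_i}\Big(\sin\frac{\pi i}n+4\pi\tau\Big)^2 .
\end{align*}
Let $\Phi_n(I)$ be the supremum of $(\mf_n)_+/D_n$ over all such data with $(x_0,x_n)\subset I$. It involves $2n+2$ real parameters, whatever $\mu$ and $I$ are.

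\begin{theorem}\label{thm:Phin}
With $\tau=n^{-1/2}$, for every $I$,
\[
(1-\tau)\,\Phi_n(I)\le\Theta(I)\le(1+\tau)^2(1+18\tau)^2\,\Phi_n(I).
\]
\end{theorem}
\begin{proof}
Consider the real functions $f\in H^1(x_0,x_n)$ with $f(x_i)=r_i$ for all $i$ and $h_i\int_{E_i}f'^2\le\tau^2r_i^2$ on all cells. On each $E_i$, split $T$ and $f'$ into their mean values and the remainders. Then \eqref{wf} and the Cauchy--Schwarz inequality show that $\mf_n$ is the maximum of $\langle\mu,wf\rangle$ over these $f$.

For any such $f$ put $u=\chi\sqrt f$. On $E_i$ we have $|f-r_i|\le\tau r_i$, $\chi\le\sin\frac{\pi i}n+\frac\pi n$ and $|\chi'|\le\pi/(nh_i)$. Therefore
\[
\|u'\|_{L^2(E_i)}\le\Big(\frac{r_i}{(1-\tau)h_i}\Big)^{\frac12}\Big(\frac\tau2\Big(\sin\frac{\pi i}n+\frac\pi n\Big)+\frac\pi n\Big).
\]
The last factor is at most $\frac\tau2(\sin\frac{\pi i}n+4\pi\tau)$. So $\|u'\|^2\le D_n/(1-\tau)$, which gives the lower bound.

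For the upper bound, let $u\in C_c^\infty(I)$ and apply Lemma \ref{lem:part} with these $n$ and $\tau$. In the $k$th window, $f=\phi$ is admissible with $r_i=\phi(x_{k+i})$. Hence $\langle\mu,w_k\phi\rangle$ is at most $\Phi_n(I)$ times the corresponding $D_n$. A cell occupies each of the positions $i=0,\dots,n-1$ in at most one window, and Minkowski's inequality gives
\[
\frac2n\sum_{i=0}^{n-1}\Big(\sin\frac{\pi i}n+4\pi\tau\Big)^2\le(1+4\sqrt2\,\pi\tau)^2\le(1+18\tau)^2 .
\]
By property (3),
\[
\langle\mu,|u|^2\rangle\le(1+18\tau)^2\,\Phi_n(I)\,\frac{\tau^2}4\sum_j\frac{\phi(x_j)}{h_j}+O(\varepsilon).
\]
Now use $\phi(x_j)\le(1+\tau)p_j$ and property (2), and let $\varepsilon\to0$.
\end{proof}

\section{Eigenvalue estimates}
In this section, unless another gauge is named, we fix a gauge $\Psi$ of type $(A,B)$ and put
\begin{equation}\label{params}
0<\alpha<\frac1A,\qquad\beta\ge B,\qquad c_\alpha=\pi^2\Big(\frac1{A\alpha}-1\Big),\qquad C_\beta=\frac{\pi^2B}\beta .
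\end{equation}
The lower estimates below use only $\Psi\le A\Theta$, and the upper ones use only $\Theta\le B\Psi$. For $\Psi=\Phi$, $\alpha=\frac16$ and $\beta=24$, we have $c_\alpha=C_\beta=\pi^2$.

\subsection{Auxiliary lemmas}
The first lemma is a version of Sturm's oscillation theorem for forms.

\begin{lemma}\label{lem:sturm}
Let $\bb[u]=\ab_\mu[u]+\lambda\|u\|^2$ with $\lambda\ge0$. Suppose that $\bb$ is negative definite on a $\nu$-dimensional subspace $\mathcal V\subset H^1_0(a,b)$. Then $(a,b)$ contains $\nu$ disjoint intervals $I_k$ with functions $u_k\in H^1_0(I_k)$ such that $\bb[u_k]<0$.
\end{lemma}
\begin{proof}
We use induction on $\nu$, the case $\nu=1$ being trivial. Let $c$ be the supremum of those $y\in(a,b]$ for which $\bb\ge0$ on $H^1_0(a,y)$. Such $y$ exist by \eqref{Thom}. By density, $\bb\ge0$ on $H^1_0(a,c)$, and so $c<b$.

If $0\ne u\in\mathcal V$ and $u(c)=0$, then
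\[
\bb[u\mathbf 1_{(c,b)}]=\bb[u]-\bb[u\mathbf 1_{(a,c)}]<0 .
\]
Thus $\bb$ is negative definite on a $(\nu-1)$-dimensional subspace of $H^1_0(c,b)$. Approximating a basis by functions from $C_c^\infty(c,b)$, we find such a subspace in $H^1_0(y,b)$ for some $y>c$. Take $I_1=(a,y)$, and apply the induction hypothesis to $(y,b)$.
\end{proof}

The second lemma is the localization formula with a sliding window; compare \cite{Is} and \cite[Lemma 2.4]{DR}.

\begin{lemma}\label{lem:ims}
Let $0<\ell<\infty$, and suppose that $I$ contains no $\beta$-heavy interval of length at most $\ell$. Then $\ab_\mu[u]\ge-C_\beta\ell^{-2}\|u\|^2$ for all $u\in H^1_0(I)$.
\end{lemma}
\begin{proof}
Let $g_x(y)=\sqrt{2/\ell}\,\cos(\pi(y-x)/\ell)$ on $\Delta_x(\ell)$, and $g_x=0$ elsewhere. For fixed $y$, the integrals in $x$ of $g_x^2$, $g_xg_x'$ and $g_x'^2$ equal $1$, $0$ and $\pi^2/\ell^2$. The function $g_xu$ belongs to $H^1_0(I\cap\Delta_x(\ell))$, and $\Theta\le B/\beta$ on this interval. Hence
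\[
\langle\mu,|u|^2\rangle=\int\langle\mu,|g_xu|^2\rangle\,dx\le\frac B\beta\int\|(g_xu)'\|^2dx=\frac B\beta\Big(\|u'\|^2+\frac{\pi^2}{\ell^2}\|u\|^2\Big).
\]
Since $B/\beta\le1$, the claim follows.
\end{proof}

\subsection{Two-sided estimate for the spectral distribution function}

\begin{theorem}\label{thm:count}
For every real $\mu\in H^{-1}_{\mathrm{loc}}(\R)$ and every $\lambda\ge0$,
\[
P_\alpha\big(\sqrt{c_\alpha/\lambda}\big)\le N(-\lambda,\Hb_\mu)\le P_\beta\big(\sqrt{C_\beta/\lambda}\big).
\]
In particular, the number of all negative eigenvalues satisfies $P_\alpha(\infty)\le N(0,\Hb_\mu)\le P_\beta(\infty)$.
\end{theorem}
\begin{proof}
\textbf{The lower bound.} If $J$ is $\alpha$-heavy, then $\Theta(J)>1/(A\alpha)$. So some $u\in H^1_0(J)$ satisfies
\[
\ab_\mu[u]<-\Big(\frac1{A\alpha}-1\Big)\|u'\|^2\le-\frac{c_\alpha}{|J|^2}\|u\|^2 .
\]
For $|J|<\sqrt{c_\alpha/\lambda}$ this gives $\ab_\mu[u]<-\lambda\|u\|^2$. Functions associated with disjoint intervals are orthogonal both in $L^2$ and with respect to $\ab_\mu$, and the bound follows from \eqref{minmax}.

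\textbf{The upper bound.} Let $\nu\le N(-\lambda,\Hb_\mu)$ be finite. Lemma \ref{lem:sturm} provides $\nu$ disjoint intervals $I_k$ and functions $u_k\in H^1_0(I_k)$ with $\ab_\mu[u_k]<-\lambda\|u_k\|^2$. Choose a finite $\ell<\sqrt{C_\beta/\lambda}$ such that $\ab_\mu[u_k]<-C_\beta\ell^{-2}\|u_k\|^2$ for all $k$. By Lemma \ref{lem:ims}, each $I_k$ contains a $\beta$-heavy interval of length at most $\ell$.
\end{proof}

\subsection{Estimates for eigenvalues}

\begin{theorem}\label{thm:ev}
For every real $\mu\in H^{-1}_{\mathrm{loc}}(\R)$ and every $\nu\ge1$,
\[
\frac{c_\alpha}{\ell_\nu(\alpha)^2}\le|\lambda_\nu|\le\frac{C_\beta}{\ell_\nu(\beta)^2}.
\]
\end{theorem}
\begin{proof}
The three sequences are nonincreasing in $\nu$. For each $\lambda\ge0$, Theorem \ref{thm:count} compares the numbers of their terms exceeding $\lambda$.
\end{proof}

For $\Psi=\Phi$ we obtain \eqref{mainEV}. For $\Psi=\Theta$ the theorem holds whenever $\alpha<1\le\beta$, with
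\begin{equation}\label{sharp}
c_\alpha=\pi^2(\alpha^{-1}-1),\qquad C_\beta=\pi^2\beta^{-1}.
\end{equation}
Appendix \ref{app:ex} shows that neither this range nor these constants can be improved. By Theorem \ref{thm:Phin}, any $\alpha<1<\beta$ are admissible for the explicit gauge $\Phi_n$ with $n$ large, and its constants tend to \eqref{sharp} as $n\to\infty$.

We also obtain signed versions of the semiboundedness and discreteness criteria used in \cite[Section 2]{FNR}.

\begin{corollary}
The form $\ab_{t\mu}$ is semibounded for some $t>0$ if and only if $\sup_x\Phi(\Delta_x(1))<\infty$. The number $N(-\lambda,\Hb_{t\mu})$ is finite for all $t,\lambda>0$ if and only if $\Phi(\Delta_x(d))\to0$ as $|x|\to\infty$ for every $d>0$.
\end{corollary}
\begin{proof}
Passing to $t\mu$ multiplies $\Phi$ by $t$. If the supremum is finite and $t$ is small, then $\ell_1(24)\ge1$ for $t\mu$, and so $\lambda_1\ge-\pi^2$. Conversely, $\ab_{t\mu}[u]\ge-\kappa\|u\|^2$ with $\kappa\ge0$ implies $t\Theta(\Delta_x(1))\le1+\kappa/\pi^2$, and we use $\Phi\le3\Theta$.

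By Theorem \ref{thm:count}, the finiteness in the second statement means that $P_\alpha(\ell)<\infty$ for all $\alpha>0$ and all finite $\ell$. Since $\Phi\le3\omega$, the heavy intervals in a bounded set have lengths bounded below. So $P_\alpha(\ell)<\infty$ exactly when the $\alpha$-heavy intervals shorter than $\ell$ lie in a bounded set. For all $\alpha$ and $\ell$ together, this is the stated condition.
\end{proof}

\subsection{Lieb--Thirring type estimates}
We now reach the extension of \eqref{FNR} to sign-changing potentials.

\begin{theorem}\label{thm:LT}
For every real $\mu\in H^{-1}_{\mathrm{loc}}(\R)$ and every $\gamma>0$, with the parameters \eqref{params},
\[
\frac{2\gamma}{2\gamma+1}\,c_\alpha^\gamma\int_\R(q^*_\alpha)^{\gamma+\frac12}dx\le\LT_\gamma(\Hb_\mu)\le3(2C_\beta)^\gamma\int_\R(q^*_\beta)^{\gamma+\frac12}dx .
\]
In particular, \eqref{mainLT} holds for the gauge $\Phi$.
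\end{theorem}
\begin{proof}
Raise the inequalities of Theorem \ref{thm:ev} to the power $\gamma$, sum over $\nu$, and apply Lemma \ref{lem:pack}.
\end{proof}

When both signs of the potential are considered, one Otelbaev function suffices. For locally integrable potentials, the lower bound in the next theorem is close in content to \cite[Theorem 2.1]{DR}.

\begin{theorem}\label{thm:pair}
Let $q^*$ be the Otelbaev function of the gauge $\omega$ with parameter $1$, and let $\mathcal I_\gamma=\int_\R(q^*)^{\gamma+1/2}dx$. For every real $\mu\in H^{-1}_{\mathrm{loc}}(\R)$ and every $\gamma>0$,
\[
\frac{2\gamma}{2\gamma+1}\,\frac{\pi^{2\gamma}}{32^{2\gamma+1}}\,\mathcal I_\gamma\le\LT_\gamma(\Hb_\mu)+\LT_\gamma(\Hb_{-\mu})\le6(2\pi^2)^\gamma\,\mathcal I_\gamma .
\]
\end{theorem}
\begin{proof}
The upper bound follows from \eqref{Thom} and Theorem \ref{thm:LT} with $B=\beta=1$.

Let $|I|=h$. Let $\eta\in H^1_0(2I)$ equal $1$ on $I$ and be linear on the two remaining intervals, so that $\|\eta'\|^2=4/h$. Let $M_I$ be the mean of $M$ over $I$. Choose a real $v\in H^1_0(I)$ with $\|v'\|^2=4/h$ and $\langle\mu,v\rangle=2\omega(I)/h$; if $\omega(I)>0$, take $v'$ proportional to $M_I-M$. The functions $u_\pm=\eta\pm v$ satisfy $\|u_\pm'\|^2=8/h$ and $u_+^2-u_-^2=4v$. Applying $\mu$ to the last identity, we get
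\[
\omega(I)\le\Theta_\mu(2I)+\Theta_{-\mu}(2I).
\]

If $\omega(\Delta_x(d))>1$, then $\omega(\Delta_x(16d))>4$. So one of the numbers $\Theta_{\pm\mu}(\Delta_x(32d))$ exceeds $2$. Thus $q^*(x)$ is at most $32^2$ times the larger of the two Otelbaev functions of $\Theta_{\pm\mu}$ with $\alpha=\frac12$. It remains to apply Theorem \ref{thm:LT} to $\mu$ and to $-\mu$.
\end{proof}

\section{Higher dimensions and higher orders}\label{sec:high}
Let $\Nb,l\ge1$ be arbitrary integers, and let $\mu$ be any real distribution on $\R^\Nb$. The expression $\Hb_\mu=(-\Delta)^l-\mu$ corresponds to the form
\[
\ab_\mu[u]=\|\nabla^lu\|^2-\langle\mu,|u|^2\rangle,\qquad u\in C_c^\infty(\R^\Nb).
\]
We define $\lambda_\nu$, $N$ and $\LT_\gamma$ by \eqref{minmax}, with $\mathcal V\subset C_c^\infty(\R^\Nb)$. They have their usual spectral meaning whenever the form is semibounded and closable.

A bounded open set $G$ is called $\alpha$-heavy if
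\[
\Theta(G)=\sup\{\langle\mu,|u|^2\rangle:\ u\in C_c^\infty(G),\ \|\nabla^lu\|\le1\}>1/\alpha .
\]
Cubes have edges parallel to the axes. Let $d_\alpha(x)$ be the infimum of the edge lengths of $\alpha$-heavy open cubes centered at $x$, and let $q^*_\alpha=d_\alpha^{-2l}$. As before, $d_\alpha$ is Lipschitz or identically infinite. Let $P_\alpha(\ell)$ be the supremum of the number of disjoint $\alpha$-heavy open sets, each contained in a cube with edge less than $\ell$.

Sturm's theorem is no longer available. Its role is taken by the following lemma, which combines piecewise polynomial approximation \cite{BS} with a square function estimate of the kind proved in \cite{Do}. We denote by $\Dc_t$ the family of dyadic cubes with edge $2^t$, by $r(R)$ the edge of $R$, and by $cR$ the open concentric dilate.

\begin{lemma}\label{lem:codim}
Let $\Fc$ be a finite family of dyadic cubes, possibly nested, and let $\varepsilon>0$. On a subspace of $C_c^\infty(\R^\Nb)$ of codimension at most $C(\Nb,l,\varepsilon)\,\#\Fc$,
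\[
\mathcal E[u]:=\sum_{R\in\Fc}\sum_{k<l}r(R)^{2(k-l)}\int_{7R}|\nabla^ku|^2dx\le\varepsilon\|\nabla^lu\|^2 .
\]
\end{lemma}
\begin{proof}
Let $\Pi_s$ be the orthogonal projection in $L^2$ onto the functions that are polynomials of degree at most $l$ on each cube of $\Dc_s$. Let $v$ be a derivative of $u$ of order $k<l$. Split $v$ into the frequencies $|\xi|\le2^{-s}$ and $|\xi|>2^{-s}$. Apply the Poincar\'e inequality of order $l+1$ to the first part and $\|1-\Pi_s\|\le1$ to the second. This gives
\[
\|v-\Pi_sv\|^2\le C\int\min\{1,|2^s\xi|^{2l+2}\}\,|\hat v(\xi)|^2d\xi .
\]
Since $1\le l-k\le l$, summation of geometric series yields
\[
\sum_{s\in\Z}2^{2s(k-l)}\|v-\Pi_sv\|^2\le C\int|\xi|^{2(l-k)}|\hat v|^2d\xi\le C\|\nabla^lu\|^2 .
\]

Fix an integer $L\ge1$. For all these $v$, all $t$ and all $R\in\Fc\cap\Dc_t$, require that $\Pi_{t-L}v=0$ on $7R$. These are at most $C2^{L\Nb}\#\Fc$ linear conditions on $u$. Under them,
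\[
\sum_{R\in\Fc\cap\Dc_t}\int_{7R}|v|^2dx\le7^\Nb\|v-\Pi_{t-L}v\|^2 .
\]
Hence $\mathcal E[u]\le C4^{-L}\|\nabla^lu\|^2$, and we take $L$ large.
\end{proof}

\begin{theorem}\label{thm:high}
Let $0<\alpha<1<\beta$. Below, the constants $c,C>0$ depend only on $\Nb,l,\alpha,\beta$ and, in \eqref{highLT}, on $\gamma$. For every real distribution $\mu$ and every $\gamma>0$,
\begin{equation}\label{highLT}
c\int_{\R^\Nb}(q^*_\alpha)^{\gamma+\frac\Nb{2l}}dx\le\LT_\gamma(\Hb_\mu)\le C\int_{\R^\Nb}(q^*_\beta)^{\gamma+\frac\Nb{2l}}dx .
\end{equation}
If $d_\beta(x)>0$ for all $x$, then, for every $\lambda\ge0$,
\begin{equation}\label{highN}
P_\alpha\big(c\lambda^{-\frac1{2l}}\big)\le N(-\lambda,\Hb_\mu)\le C\,P_\beta\big(C\lambda^{-\frac1{2l}}\big).
\end{equation}
\end{theorem}

\begin{proof}
\textbf{The lower bounds.} For $u$ supported in a cube with edge $\ell$, we have $\|\nabla^lu\|^2\ge(\pi/\ell)^{2l}\|u\|^2$. So the lower bound in \eqref{highN} follows as in Theorem \ref{thm:count}, without any condition on $d_\beta$. The proof of \eqref{avg} gives $\Lc(\{d_\alpha<\ell\})\le\ell^\Nb P_\alpha(\ell)$. The lower bound in \eqref{highLT} now follows from
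\begin{equation}\label{layer}
\LT_\gamma(\Hb_\mu)=\gamma\int_0^\infty\lambda^{\gamma-1}N(-\lambda,\Hb_\mu)\,d\lambda .
\end{equation}

\textbf{The upper bounds.} If $d_\beta(x_0)=0$, then $d_\beta(x)\le2|x-x_0|$, and the right-hand side of \eqref{highLT} is infinite. So assume that $d_\beta>0$ everywhere. ``Heavy'' will mean $\beta$-heavy.

\emph{Step 1: selection of cubes.} Fix a bounded open set $U$ and an integer $t_1$. Since $\inf_Ud_\beta>0$, there is $t_0<t_1$ such that no set $5R\cap U$ with $R\in\Dc_{t_0}$ is heavy. Put $U_{t_0}=U$ and, for $t_0\le t\le t_1$,
\[
\Fc_t=\{R\in\Dc_t:\ 5R\cap U_t\text{ is heavy}\},\qquad U_{t+1}=U_t\setminus\bigcup_{R\in\Fc_t}\overline{5R}.
\]
The family $\Fc=\bigcup_t\Fc_t$ is finite, and $\Fc_{t_0}=\varnothing$. By construction,
\begin{equation}\label{light}
5R\cap U_{t+1}\text{ is not heavy for any }R\in\Dc_t .
\end{equation}

The heavy sets $5R\cap U_t$, $R\in\Fc_t$, with different $t$ are disjoint. For fixed $t$ they split into $5^\Nb$ disjoint families. Moreover, $d_\beta\le6\cdot2^t$ on each $R\in\Fc_t$. This gives two estimates:
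\begin{gather}
\#\Fc\le5^\Nb P_\beta(6\cdot2^{t_1}),\label{F1}\\
\#\Fc\le\sum_{t\le t_1}2^{-t\Nb}\Lc(\{d_\beta\le6\cdot2^t\})\le C\int_{\{d_\beta\le6\cdot2^{t_1}\}}d_\beta^{-\Nb}dx .\label{F2}
\end{gather}

\emph{Step 2: a partition of unity.} Let $Y_t=(\psi_R)_{R\in\Dc_t}$ be a real smooth $\ell^2$-valued function with $|Y_t|=1$, $\supp\psi_R\subset5R$ and $|\nabla^kY_t|\le C2^{-tk}$ for $k\le l$. By mollifying the indicator of $\bigcup_{\Fc_t}6R$, we find a smooth $\theta_t$ which equals $\pi/2$ near $\bigcup_{\Fc_t}\overline{5R}$, has support in $\bigcup_{\Fc_t}7R$, and satisfies $|\nabla^k\theta_t|\le C2^{-tk}$. Define vector functions by
\[
X_{t_1+1}=Y_{t_1},\qquad X_t=(\sin\theta_t\,Y_{t-1},\ \cos\theta_t\,X_{t+1})\quad(t_0<t\le t_1),
\]
and put $X=X_{t_0+1}$. All of them have norm $1$ at every point.

We claim that $|\nabla^kX_t|\le C2^{-tk}$ for $k\le l$. If this is known for orders below $k$, the Leibniz rule gives $|\nabla^kX_t|\le|\nabla^kX_{t+1}|+C2^{-tk}$, and we sum a geometric series. For a given $x$, let $t$ be the least index with $x\in\supp\theta_t$, or $t=t_1+1$ if there is none. Near $x$ we have $X=(0,X_t)$. Hence
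\begin{equation}\label{DX}
|\nabla^kX|^2\le C2^{-2t_1k}+C\sum_{R\in\Fc}r(R)^{-2k}\mathbf 1_{7R},\qquad1\le k\le l .
\end{equation}

\emph{Step 3: the form estimate.} Let $u\in C_c^\infty(U)$. Then $u\prod_{t_0<s<t}\cos\theta_s\in C_c^\infty(U_t)$. So each of the finitely many nonzero components of $Xu$ is supported in one of the sets \eqref{light}. Adding their contributions, we get
\[
\langle\mu,|u|^2\rangle\le\beta^{-1}\|\nabla^l(Xu)\|^2 .
\]
The Leibniz rule and \eqref{DX} give
\[
\|\nabla^l(Xu)\|\le\|\nabla^lu\|+C\sum_{k<l}2^{t_1(k-l)}\|\nabla^ku\|+C\mathcal E[u]^{\frac12}.
\]

Fix $\varepsilon>0$ with $(1+2\varepsilon)^2<\beta$. By interpolation, the middle term is at most $\varepsilon\|\nabla^lu\|+C2^{-t_1l}\|u\|$. By Lemma \ref{lem:codim}, the last term is at most $\varepsilon\|\nabla^lu\|$ on a subspace of codimension at most $C\#\Fc$. On this subspace,
\[
\ab_\mu[u]\ge-C_12^{-2t_1l}\|u\|^2,
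\]
where $C_1>0$ depends only on $\Nb$, $l$ and $\beta$.

\emph{Step 4: conclusion.} Given $\lambda>0$, let $t_1$ be the least integer with $C_12^{-2t_1l}\le\lambda$. Then $2^{t_1}\le C\lambda^{-1/(2l)}$. Any finite-dimensional subspace on which $\ab_\mu[u]<-\lambda\|u\|^2$ for $u\neq0$ lies in some $C_c^\infty(U)$. By Step 3, its dimension is at most $C\#\Fc$.

Now \eqref{F1} gives the upper bound in \eqref{highN} for $\lambda>0$, and the case $\lambda=0$ follows by letting $\lambda\downarrow0$. Estimate \eqref{F2} gives
\[
N(-\lambda,\Hb_\mu)\le C\int_{\{Cq^*_\beta\ge\lambda\}}(q^*_\beta)^{\frac\Nb{2l}}dx .
\]
Substituting this into \eqref{layer}, we obtain the upper bound in \eqref{highLT}.
\end{proof}

\begin{remark}
The condition $d_\beta>0$ holds whenever $\ab_{\beta'\mu}$ is semibounded for some $\beta'>\beta$. Indeed, in that case $\beta'\Theta(Q)\le1+Cr(Q)^{2l}$ for all cubes $Q$.
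\end{remark}

\begin{remark}
For a measure $\mu\ge0$ and $2l>\Nb$, the Sobolev embedding and a cut-off test function give
\[
\Theta(Q)\le Cr(Q)^{2l-\Nb}\mu(Q)\le C'\Theta(2Q).
\]
So both $d_\alpha(x)$ and $d_\beta(x)$ are comparable to the infimum of $r(Q)$ over the cubes centered at $x$ with $r(Q)^{2l-\Nb}\mu(Q)>1$. Thus \eqref{highLT} is explicit in the supercritical case left open in \cite{NR}.

For $\mu\ge0$, $l=1$ and any $\Nb$, Maz'ya's criterion \cite[Chapter 2]{Ma} states that $Z(G)\le\Theta(G)\le4Z(G)$. Here $Z(G)$ is the supremum of $\mu(F)/\operatorname{cap}(F,G)$ over compact $F\subset G$. In these cases estimates of the type \eqref{highN} have precedents: see \cite{Fe,KS} for $\Nb\ge3$, and \cite{GNY} for lower bounds.
\end{remark}

\appendix

\section{Comparison with preceding results}\label{app:comp}
Let $\mu\ge0$ be a Radon measure on $\R$. The Otelbaev function of \cite{FNR} is that of the gauge $\Psi_0(I)=|I|\mu(I)$. The use of closed intervals and non-strict inequalities there makes no difference, because $d\,\mu(\Delta_x(d))$ is strictly increasing in $d$ once it is positive. The following statement improves both constants in \eqref{FNR} for every $\gamma>0$.

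\begin{proposition}
For $\mu\ge0$, the gauge $\Psi_0$ and $\alpha_0=(\pi^2+\frac34)^{-1}$,
\[
\frac\gamma{2\gamma+1}\Big(\frac{3\pi^2}8\Big)^\gamma\int_\R(q^*_{\alpha_0})^{\gamma+\frac12}dx\le\LT_\gamma(\Hb_\mu)\le3\Big(\frac{\pi^2}4\Big)^\gamma\int_\R(q^*_2)^{\gamma+\frac12}dx .
\]
\end{proposition}
\begin{proof}
The inequality $\|u\|_\infty^2\le\frac14|I|\|u'\|^2$ on $H^1_0(I)$ gives $\Theta\le\frac14\Psi_0$. So the upper bound is Theorem \ref{thm:LT} with $B=\frac14$ and $\beta=2$.

The function $\eta$ from the proof of Theorem \ref{thm:pair} gives $\Theta(2I)\ge\frac14\Psi_0(I)$. Hence $\Psi_0(I)>1/\alpha_0$ implies $\Theta(2I)>\frac52$. The Otelbaev function of $\Theta$ with $\alpha=\frac25$ is therefore at least $\frac14q^*_{\alpha_0}$. The lower bound follows from Theorem \ref{thm:LT} with $c_\alpha=\frac32\pi^2$.
\end{proof}

\section{Examples}\label{app:ex}
The first three examples prove the optimality statements made above. They use the gauge $\Theta$.

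\begin{example}\label{ex:dipole}
Let $\mu=\delta_0-2\delta_1$. Since
\[
|u(0)|^2\le2|u(1)|^2+2|u(0)-u(1)|^2\le2|u(1)|^2+2\|u'\|^2,
\]
we have $\Theta(I)\le2$ for all $I$. Take $u(x)=2-x$ on $[0,1]$, continued linearly and slowly to zero on both sides. This shows that $\sup_I\Theta(I)=2$. So $\Hb_{t\mu}\ge0$ for $0<t\le\frac12$, while $\Hb_{t\mu}$ has a negative eigenvalue for $t>\frac12$.

In particular, $\LT_\gamma(\Hb_{\mu/2})=0<\LT_\gamma(\Hb_\mu)$. Hence no functional $F$ satisfying $F(2\mu)\le CF(\mu)$ can be equivalent to $\LT_\gamma$ on the class of signed measures.

Moreover, if $\beta<1$ and $t=1/(2\beta)$, then $t\mu$ has no $\beta$-heavy interval, although it produces a negative eigenvalue. So for $\beta<1$ the upper bounds in Theorems \ref{thm:ev} and \ref{thm:LT} fail with any constant.
\end{example}

\begin{example}
Let $\mu$ have density $V>\pi^2/\alpha$ on $(0,1)$ and density $-K$ elsewhere. Then $\Theta((0,1))=V/\pi^2>1/\alpha$. Therefore $\ell_1(\alpha)\le1$ and $d_\alpha(x)\le1+2|x-\frac12|$. As $K\to\infty$, we have $\lambda_\nu\to\min\{0,\pi^2\nu^2-V\}$.

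For $\alpha<1$, letting $V\downarrow\pi^2/\alpha$ shows that $c_\alpha$ in \eqref{sharp} cannot be increased, already for $\nu=1$. For $\alpha\ge1$, let $V\downarrow\pi^2$. Then $\LT_\gamma(\Hb_\mu)$ becomes arbitrarily small, whereas $\int(q^*_\alpha)^{\gamma+1/2}dx\ge1/(2\gamma)$. So for $\alpha\ge1$ the lower bounds in Theorems \ref{thm:ev} and \ref{thm:LT} fail with any positive constant.
\end{example}

\begin{example}
Let $\mu$ have density $1$ on $(0,L)$ and vanish elsewhere. Then $\Theta(J)\le|J|^2/\pi^2$, so $\ell_\nu(\beta)^2\ge\pi^2/\beta$. For fixed $\nu$ we have $\lambda_\nu\to-1$ as $L\to\infty$. Thus $C_\beta$ in \eqref{sharp} cannot be decreased for any $\nu$.
\end{example}

The last example shows the effect of cancellation.

\begin{example}
Let $0<s<2$, $r_k=\frac14k^{-2-s}$, and
\[
\mu=\sum_{k\ge1}k\,(\delta_k-\delta_{k+r_k}).
\]
The operator with potential $\mu_+$ is not semibounded, so estimates in terms of the attractive part give nothing. Here $M=\sum_kk\mathbf 1_{(k,k+r_k)}$. For large $x>0$ and $3\le d\le x$ we have $\omega(\Delta_x(d))^2\asymp d^2x^{-s}$. The function of Theorem \ref{thm:pair} therefore satisfies $q^*(x)\asymp x^{-s}$ as $x\to+\infty$, and $q^*(x)\le(2x)^{-2}$ for $x<0$. Consequently, $\LT_\gamma(\Hb_\mu)+\LT_\gamma(\Hb_{-\mu})$ is finite if and only if $s(\gamma+\frac12)>1$.
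\end{example}

\end{document}
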